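# Coulomb scattering of Dirac fermions on the de Sitter expanding universe to all orders in the charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude for scattering of a massive Dirac fermion by a point charge in de Sitter spacetime is constructed without expanding in the coupling $\gamma=\pm Ze^2$, for $|\gamma|<1$. At fixed energy it defines a cross section which is finite away from the forward direction and independent of the incident wave. When the expansion rate $\omega$ tends to zero, this cross section converges to the exact Mott cross section. At fixed $\omega$ the forward peak is instead one quarter of the massless Rutherford peak, for every mass and energy. The crossover between the two laws is obtained explicitly.

## 1 Introduction

A scattering experiment in a slowly expanding universe should reproduce the Minkowski result. For Coulomb scattering this has been hard to establish. Crucean [1] computed the Born amplitude between the momentum–helicity modes of [2] and met three difficulties. The limit $\omega\to0$ gave, at high energy, half of the Minkowski amplitude. The cross section depended on the incident wave and on the instant at which the flux was evaluated. Finally, the Minkowski limit of the cross section could not be taken.

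Cotăescu and Crucean [3] found, at the same order, that energy is conserved between energy eigenspinors, but the difficulties with the cross section remained. Later work on de Sitter QED, such as [4], also concerns first-order amplitudes. Flat limits of other de Sitter amplitudes have been studied through reduction formulas [5] and tree diagrams [6,7]. Those arguments do not control the long-range Coulomb tail.

We resolve the three difficulties to all orders in $Ze^2$. We also show that the factor $1/2$ of [1] is a real effect, confined to a forward cone whose opening shrinks like $\omega$.

Several tools come from flat-space theory. These are the logarithmically modified wave operators [8,9], the description of a long-range scattering matrix by an eikonal symbol [10], and Berry's adiabatic iteration [11]. Comparison with a frozen scatterer is the basic idea of adiabatic scattering theory [12]. The energy basis is that of [3].

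Section 2 constructs the amplitude, Section 3 treats its limit cases, and Section 4 gives the cross section. Section 5 contains the conclusions, and auxiliary estimates are proved in two appendices. We set $\hbar=c=1$.

## 2 The scattering amplitude

### 2.1 The scattering operator

We use the metric $ds^2=dt^2-e^{2\omega t}d\vec x^{\,2}$, the Cartesian gauge and the potential $A^{\hat0}=Ze\,e^{-\omega t}/|\vec x|$ of [1]. Put
$$\tau=e^{-\omega t}/\omega,\qquad \eta_+=1/\omega,\qquad \eta=\eta_+-\tau,\qquad k=m/\omega .$$
The Dirac field multiplied by $e^{3\omega t/2}$ obeys
$$i\partial_\eta\psi=H\psi,\qquad H=\vec\alpha\cdot\vec p+\frac k\tau\beta+V,\qquad V=\frac{\gamma}{|\vec x|},\qquad \eta<\eta_+ .\tag{1}$$

We assume $m>0$, $0<|\gamma|<1$ and $\omega\le\omega_0$, with $\omega_0$ arbitrary. Test functions are smooth in momentum space, with compact support away from $\vec p=0$. Constants may depend on them, on $m,\gamma,\omega_0$, and on an arbitrarily small $\delta>0$. They do not depend on $\omega$ unless $\omega$ is said to be fixed.

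The operator $\vec\alpha\cdot\vec p+V$ is taken in its distinguished self-adjoint extension [13]. Its domain contains $H^1$ and is invariant under rotations and dilations. The mass term is bounded at each time, so there is a unitary propagator $U(\eta,\eta')$. Cook's inequality holds:
$$\|U(0,\eta_2)\psi(\eta_2)-U(0,\eta_1)\psi(\eta_1)\|\le\int_{\eta_1}^{\eta_2}\|(i\partial_\eta-H)\psi\|\,d\eta .\tag{2}$$

Write $\vec p=p\,n$, $A=\vec\alpha\cdot n$, $P_\pm=(1\pm A)/2$, $z=p\tau$ and $Q=\sqrt{z^2+k^2}$. Free solutions have the form $F c(\vec p)$, where the unitary matrix $F$ is fixed by
$$-iz\partial_zF=(zA+k\beta)F,\qquad Fe^{-izA}\to1\quad(z\to\infty).$$
The range of $FP_+$ is spanned by the positive-frequency Hankel modes of [1,2]. Appendix A shows that
$$F=Ge^{i\Theta(z)A},\qquad \Theta=Q-k\,\mathrm{arsinh}\frac kz,\qquad G=\exp\Big(\tfrac12\beta A\arctan\frac kz\Big)+O(Q^{-1}).\tag{3}$$
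The error bound also holds after any number of derivatives $z\partial_z$ and $\partial_n$. In particular, all such derivatives of $G$ are bounded.

On the space of coefficients $c=P_+c\in L^2$ define
$$W_-=\lim_{\eta\to-\infty}U(0,\eta)F\,(2p\tau)^{i\gamma},\qquad W_+=\lim_{\eta\to\eta_+}U(0,\eta)F,\qquad S=W_+^*W_- .\tag{4}$$
Apart from the infrared phase $(2p\tau)^{i\gamma}$, the first-order Dyson term of $S$ is the amplitude of [1]. The strong limit $W_+$ exists by (2) and Hardy's inequality, $\|VFc\|\le2|\gamma|\,\|pc\|$.

For $W_-$ we use an expansion proved in Appendix B. Let $\Psi(\vec p)$ be real, with $|\nabla\Psi|$ comparable to $R\ge1$ and all derivatives of positive order $O(R)$. For $B$ supported in a fixed compact set,
$$Ve^{-i\Psi}B=e^{-i\Psi}\big[V(\nabla\Psi)+D\big]B+O\big(R^{-3}\|B\|_{C^4}\big)\quad\text{in }L^2,\tag{5}$$
where
$$D=i(\partial_jV)(\nabla\Psi)\,\partial_j+\tfrac i2(\partial_j\partial_lV)(\nabla\Psi)\,\partial_j\partial_l\Psi .$$
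The coefficients of $D$ are $O(R^{-2})$.

Set $\Phi=\Theta(p/\omega)-\Theta(p\tau)$, $\varepsilon=\partial_\eta\Phi=Q/\tau$ and $\varepsilon_0=\sqrt{p^2+m^2}$. The comoving distance travelled by a free particle is
$$\zeta=\partial_p\Phi=\frac{\varepsilon_0-\omega Q}{\omega p}=\eta\,\frac{p(1+\omega\tau)}{\varepsilon_0+\sqrt{p^2\omega^2\tau^2+m^2}} .\tag{6}$$
Thus $\zeta/\eta$ lies between two positive constants and has bounded $p$-derivatives, uniformly in $\omega$. For $\omega\tau\ge1$ it equals $1+O(1/\omega\tau)$, also after $p$-differentiation. We may therefore define
$$\Lambda_0=\int_0^\eta\frac{\gamma\,d\eta'}{\sqrt{1+\zeta^2}},\qquad \Gamma_+=-\Lambda_0(\eta_+),\qquad \Gamma_-=-\lim_{\eta\to-\infty}\big[\Lambda_0+\gamma\ln2p\tau\big],\tag{7}$$
and the radial phase factors $K_\pm=e^{-i\Theta(p/\omega)+i\Gamma_\pm}$. The $p$-derivatives of $\Lambda_0$ are $O(\ln(2+|\eta|))$, and those of $\Gamma_\pm$ are $O(\ln(2+1/\omega))$.

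For a test function $\phi=P_+\phi$, put $\psi_0=e^{-i\Phi-i\Lambda_0}G\phi$. Applying (5) with $R=|\eta|\ge1$ gives $\|(i\partial_\eta-H)\psi_0\|\le C|\eta|^{-3/2}$. By (2), $W_-$ exists, and
$$\|U(0,\pm\eta_0)\psi_0(\pm\eta_0)-W_\pm K_\pm\phi\|\le C\eta_0^{-1/2}\tag{8}$$
for $\eta_0\ge1$, with $\eta_0<\eta_+$ for the upper sign. The operators $W_\pm$ are isometries, so $\|S\|\le1$.

Equation (1) is invariant under a simultaneous dilation of $\tau$ and $\vec x$. The asymptotic conditions (4) involve $p$ and $\tau$ only through $p\tau$. Hence $S$ commutes with dilations, as well as with rotations. The unitary Mellin transformation
$$(\mathcal Mc)(E,n)=(2\pi\omega)^{-1/2}\int_0^\infty p^{1/2+iE/\omega}c(pn)\,dp,\qquad E\in\mathbb R,\tag{9}$$
therefore turns $S$ into a family of contractions $S(E)$ acting on $n$ and the helicity. The variable $E$ is the conserved energy of [3].

### 2.2 Large angular momenta

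Let $\phi$ be supported in directions with $n_3>1/2$, and put $y=(n_1,n_2)$. We scatter the states $e^{-i\ell\cdot y}\phi$, with $\ell\in\mathbb R^2$ and $|\ell|\ge1$. For $\Psi=\Phi+\ell\cdot y$,
$$|\nabla\Psi|^2=\zeta^2+\ell_\perp^2/p^2,\qquad \ell_\perp^2=\ell^2-(\ell\cdot y)^2\ge\ell^2/4 .$$
So (5) applies with $R=|\eta|+|\ell|$. We write $f\prec b$ if every derivative of $f$, of order $j$ in $\ell$ and any order in $\vec p$, is $O(bR^\delta|\ell|^{-j})$ for all $\delta>0$.

Put $V_\ell=V(\nabla\Psi)$ and $D_G=G^{-1}DG$. By (3) and (5), the function $\psi_\ell=e^{-i\Psi}GC$ satisfies
$$(i\partial_\eta-H)\psi_\ell=e^{-i\Psi}G\big[i\partial_\eta+2\varepsilon P_--V_\ell-D_G\big]C+O\big(R^{-3}\|C\|_{C^4}\big).\tag{10}$$
Define
$$\Lambda_\ell=\Lambda_0+\int_{-\infty}^\eta\Big(V_\ell-\frac{\gamma}{\sqrt{1+\zeta^2}}\Big)d\eta'.$$
The integrand is $O((1+|\eta'|)^{-1})$ for $|\eta'|\le|\ell|$ and $O(\ell^2|\eta'|^{-3})$ beyond, and so are its $\vec p$-derivatives. Derivatives of $\Lambda_\ell$ of order $j\ge1$ in $\ell$ are $O(|\ell|^{-j})$. Hence $\Lambda_\ell\prec1$.

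We choose $C=C_0+C_1+C_2$, where
$$C_0=e^{-i\Lambda_\ell}\phi,\qquad C_1=-ie^{-i\Lambda_\ell}\!\int_{-\infty}^\eta\! e^{i\Lambda_\ell}P_+D_GC_0\,d\eta',\qquad C_2=\frac{P_-D_GC_0}{2\varepsilon}.\tag{11}$$
These terms are supported in $\operatorname{supp}\phi$ and satisfy $C_0\prec1$, $C_1\prec|\ell|^{-1}$ and $C_2\prec R^{-2}$. The bracket in (10), applied to $C$, reduces to
$$i\partial_\eta C_2-V_\ell C_2-D_G(C_1+C_2).$$

To estimate $\partial_\eta C_2$, note that $\partial_\eta\nabla\Psi=\vec p/\varepsilon$ is bounded. A time derivative falling on $C_0$ or on the coefficients of $D$ therefore gains a factor $R^{-1}$. One falling on $G$ or on $1/\varepsilon$ produces $1/\tau$, which combines with $1/\varepsilon$ to give $1/Q$. Moreover $Q\ge c(\tau+1/\omega)\ge c'(1+|\eta|)$. Consequently
$$\|(i\partial_\eta-H)\psi_\ell\|\le CR^{-2+\delta}\Big(\frac1{|\ell|}+\frac1{1+|\eta|}\Big).$$
The integral over $\eta$ is $O(|\ell|^{-2+2\delta})$. By (2), $\psi_\ell$ stays within this distance of the exact solution with incoming coefficient $K_-e^{-i\ell\cdot y}\phi$.

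It remains to evaluate $P_+F^{-1}\psi_\ell=e^{-i\Theta(p/\omega)-i\ell\cdot y}(C_0+C_1)$ at $\eta_+$. Introduce
$$I(E,L)=\lim_{w_0\to\infty}\Bigg[\int_0^{w_0}\frac{dw}{\sqrt{L^2+\big(E-\sqrt{w^2+m^2}\big)^2}}-\ln2w_0\Bigg].\tag{12}$$
The substitution $w=\omega p\tau$, together with (6) and (7), gives
$$\Lambda_\ell(\eta_+)=-\Gamma_-+\gamma\big[I(\varepsilon_0,\omega\ell_\perp)+\ln\omega\big].\tag{13}$$
After renaming $\delta$, we obtain the basic formula
$$SK_-e^{-i\ell\cdot y}\phi=e^{-i\ell\cdot y}\Big[e^{-i\gamma[I(\varepsilon_0,\,\omega\ell_\perp)+\ln\omega]}K_-\phi+a_\ell\Big]+r_\ell .\tag{14}$$
Here $a_\ell=e^{-i\Theta(p/\omega)}C_1(\eta_+)$ is supported in $\operatorname{supp}\phi$, and, uniformly in $\omega$,
$$\|\partial_\ell^ja_\ell\|\le C_j|\ell|^{-1-j+\delta},\qquad \|r_\ell\|\le C|\ell|^{-2+\delta}.\tag{15}$$

### 2.3 The amplitude at fixed energy

Let $e_\lambda(n)$, $\lambda=\pm\frac12$, be a smooth orthonormal basis of the range of $P_+$ on the cap $n_3>1/2$. Let $\chi$ be a smooth real cutoff in this cap, and set
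$$f_{\ell\lambda}=\chi\,n_3^{1/2}e_\lambda e^{-i\ell\cdot y}.$$
Since $dn=d^2y/n_3$, Plancherel's theorem gives, for any bounded operator $B$ on the sphere,
$$\|B\chi\|_{HS}^2=(2\pi)^{-2}\sum_\lambda\int d^2\ell\,\|Bf_{\ell\lambda}\|^2 .\tag{16}$$
Take a radial test function $g$ and a cutoff $\chi'$ whose support is disjoint from that of $\chi$. Only $r_\ell$ survives multiplication of (14) by $\chi'$, so
$$\|\chi'SK_-(gf_{\ell\lambda})\|\le C(1+|\ell|)^{-2+\delta}.\tag{17}$$
With $g_-=\mathcal MK_-g$, equations (16) and (17) give
$$\int dE\,|g_-(E)|^2\,\|\chi'S(E)\chi\|_{HS}^2\le C .$$
At fixed $\omega$, we can make $K_-g$ a narrow bump, so that $g_-$ has no zero on a prescribed compact interval. The pairs of directions making an angle $\theta\ge\varrho>0$ are covered by finitely many products of disjoint caps. This proves our first result.

**Theorem 1.** *For almost every $E$, the operator $S(E)$ has a $2\times2$ matrix kernel $T(E;n',n)$ for $n'\ne n$. The quantity $|T|^2:=\frac12\operatorname{tr}T^\dagger T$ depends only on $E$ and $\theta$. For every compact interval $\mathcal E\subset\mathbb R$ and every $\varrho>0$,*
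$$\int_{\mathcal E}dE\int_{\theta>\varrho}|T|^2\,d\Omega<\infty.\tag{18}$$

## 3 Limit cases

### 3.1 The Minkowski limit

We first recall the flat theory [8,9,13,14]. Put $H_M=\vec\alpha\cdot\vec p+m\beta+V$, $v=p/\varepsilon_0$ and $Y_M=\exp(\frac12\beta A\arctan\frac mp)$. The limits
$$W^M_\pm\phi=\lim_{\eta\to\pm\infty}e^{iH_M\eta}\exp\Big[-i\varepsilon_0\eta-i\frac\gamma v\,\mathrm{arsinh}(v\eta)\Big]Y_M\phi\tag{19}$$
exist, and $S_M=W_+^{M*}W_-^M$ is unitary on the range of $P_+$.

In each partial wave the regular continuum solution behaves as
$$\sin\Big(pr-\frac\gamma v\ln2pr-\frac{\pi l}2+\delta_\kappa\Big)+O(1/r),$$
where $\delta_\kappa$ are the exact Dirac–Coulomb phase shifts [14]. Inserting this in a wave packet and using stationary phase at $r=v|\eta|$ shows that $S_M(E)$ has eigenvalues $e^{2i\delta_\kappa}$, up to a common phase. Up to that phase, its kernel for $n'\ne n$ is $T_M=(ip/2\pi)f_{\rm Mott}$, where $f_{\rm Mott}$ is Mott's amplitude to all orders in $\gamma$.

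**Theorem 2.** *There are real phases $\varpi_\omega(E)$ such that, for every compact interval $\mathcal E\subset(m,\infty)$ and every $\varrho>0$,*
$$\lim_{\omega\to0}\int_{\mathcal E}dE\iint_{\theta>\varrho}\big|e^{i\varpi_\omega}T-T_M\big|^2\,dn\,dn'=0 .\tag{20}$$

*Proof.* Let $\omega\to0$ at fixed $\eta$. The mass $k/\tau=m/(1-\omega\eta)$ tends to $m$ locally uniformly, so $U(0,\eta)\to e^{iH_M\eta}$ in norm. Also $\Phi\to\varepsilon_0\eta$, $\zeta\to v\eta$ and, by (3), $G\to Y_M$. Thus $\psi_0(\eta)$ tends to the packet appearing in (19).

Since (8) is uniform in $\omega$, it follows that $W_\pm K_\pm\to W^M_\pm$ strongly. Hence $K_+^*SK_-\to S_M$ weakly. These operators are contractions and the limit is unitary, so the convergence is strong.

We now pass to the energy basis. The function $\omega\Theta(p/\omega)$ is independent of $\omega$, and its derivative with respect to $\ln p$ is $\varepsilon_0$. The stationary phase theorem [15] therefore gives
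$$\mathcal M\big[e^{-i\Theta(p/\omega)}h\big](E)=e^{i\varpi(E)}\tilde h(E)+O\big(\omega\|h\|_{C^4}\big),\qquad \tilde h(E)=\Big(p^2\frac{dp}{dE}\Big)^{1/2}h(p).\tag{21}$$
Here $p=\sqrt{E^2-m^2}$ and $\varpi$ is independent of $h$. The estimate is locally uniform in $E>m$, for $h$ supported in a fixed compact set.

Take $h=e^{i\Gamma_\pm}g$ and put $\varpi_\pm=\varpi+\Gamma_\pm$. Then $e^{-i\varpi_\pm}\mathcal MK_\pm g\to\tilde g$ locally uniformly. Extend $\tilde g$ and $\varpi_\pm$ by zero to $E\le m$. All these maps are isometries, so the convergence also holds in $L^2(dE)$. By density it holds for every square integrable function, including those that depend on $n$.

Combining the two limits, we find for each $\ell$ and $\lambda$
$$\big\|\chi'\big[g_-S(E)-e^{i\varpi_+}\tilde g\,S_M(E)\big]f_{\ell\lambda}\big\|_{L^2(dE\,dn')}\to0 .$$
The first term obeys (17). So does the second, whose norm is the limit of the norm of the first. Dominated convergence in (16) gives
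$$\int dE\,\big\|\chi'\big[g_-S(E)-e^{i\varpi_+}\tilde g\,S_M(E)\big]\chi\big\|^2_{HS}\to0 .$$
Choose $\tilde g=1$ on $\mathcal E$. There $g_-=e^{i\varpi_-}+o(1)$ uniformly. A finite covering by caps proves (20), with $\varpi_\omega=\varpi_--\varpi_+$. ∎

### 3.2 The forward limit

Choose $\chi=n_3^{1/2}$ on a smaller cap. For distinct $n,n'$ in that cap, Fourier inversion gives, in the sense of distributions,
$$g_-(E)\,T(E;n',n)\,e_\lambda(n)=\int\frac{d^2\ell}{(2\pi)^2}\,e^{i\ell\cdot y}\,\big[\mathcal MSK_-(gf_{\ell\lambda})\big](E,n').\tag{22}$$
We insert (14) and set $u=y-y'$. Errors will be measured by their squared $L^2(dE\,dn\,dn')$ norm on $\theta>\varrho$.

The remainder $r_\ell$ and the region $|\ell|\le2$, separated by a smooth cutoff, contribute $O(1)$ by Plancherel's theorem. The term $a_\ell$ contributes $O(\varrho^{-2\delta})$, by (15) and estimate (B1) of Appendix B. Both bounds are uniform in $\omega$.

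For a symbol depending on $\ell$ only through $\ell_\perp$, evaluated at $n'$, a linear change of variables gives
$$n_3'\int\frac{d^2\ell}{(2\pi)^2}\,e^{i\ell\cdot u}h(\ell_\perp)=\frac1{2\pi}\int_0^\infty h(l)J_0(l\tilde\theta)\,l\,dl ,\tag{23}$$
where $\tilde\theta^2=u^2+(u\cdot y')^2/n_3'^2$. This quadratic form is the metric of the sphere at $n'$, so $\tilde\theta=\theta+O(\theta^2)$.

**Theorem 3.** *Fix $\omega>0$. For every compact interval $\mathcal E\subset\mathbb R$ and every $\delta>0$, as $\varrho\to0$,*
$$\int_{\mathcal E}dE\int_{\theta>\varrho}\Big(2\pi|T|-\frac{|\gamma|}{\theta^2}\Big)^2d\Omega=O(\varrho^{-\delta}).\tag{24}$$

*Proof.* In (12), the quantity $\sqrt{w^2+m^2}-\varepsilon_0-w$ is bounded. For large $L$ the integrand thus differs from $(L^2+w^2)^{-1/2}$ by $O((L+w)^{-2})$, and each $L$-derivative gains one more power. Hence
$$\partial_L^j\big[I(\varepsilon_0,L)+\ln L\big]=O(L^{-1-j}).$$
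The exponential factor multiplying $K_-\phi$ in (14) is therefore $\ell_\perp^{i\gamma}$, up to a term that can be included in $a_\ell$.

We apply (23) and the formula
$$\int_0^\infty l^{1+i\gamma}J_0(l\theta)\,dl=2^{1+i\gamma}\frac{\Gamma(1+i\gamma/2)}{\Gamma(-i\gamma/2)}\,\theta^{-2-i\gamma},\tag{25}$$
whose right side has modulus $|\gamma|\theta^{-2}$. Replacing $\tilde\theta^{-2}$ by $\theta^{-2}$ costs $O(\ln(1/\varrho))$ in the squared norm.

Choose $g_-$ without zeros on $\mathcal E$, sum over $\lambda$, and use the triangle inequality. Rotation invariance then gives (24) for angles below a fixed bound. The remaining angles are covered by (18). ∎

### 3.3 The crossover

For $E>m$ and $\vartheta>0$ define
$$\mathcal F(E,\vartheta)=\int_0^\infty e^{-i\gamma I(E,L)}J_0(L\vartheta)\,L\,dL ,\tag{26}$$
understood as a two-dimensional Fourier transform of a bounded function.

**Theorem 4.** *As $\omega\to0$,*
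$$2\pi\omega^2|T(E,\theta=\omega\vartheta)|\to|\mathcal F(E,\vartheta)|\quad\text{in }L^2_{\rm loc}\big((m,\infty)\times(0,\infty)\big).\tag{27}$$
*With $v=\sqrt{E^2-m^2}/E$, one has*
$$\lim_{\vartheta\to0}\vartheta^2|\mathcal F|=|\gamma|,\qquad\lim_{\vartheta\to\infty}\vartheta^2|\mathcal F|=\frac{2|\gamma|}v .\tag{28}$$

*Proof.* From (12),
$$-L\partial_LI=\int_0^\infty\frac{L^2\,dw}{\big[L^2+(E-\sqrt{w^2+m^2})^2\big]^{3/2}} .$$
This tends to $1$ as $L\to\infty$. It tends to $2/v$ as $L\to0$, because the integral then concentrates at the simple zero $w=\sqrt{E^2-m^2}$, where the slope has modulus $v$.

Every $(L\partial_L)^jI$ with $j\ge1$ is bounded by a multiple of this integral. It is therefore bounded in $L$, locally uniformly in $E$. Integration by parts at large $L$ makes (26) absolutely convergent and shows that $\mathcal F$ is continuous.

The functions $\exp\{-i\gamma[I(E,L/\vartheta)-I(E,1/\vartheta)]\}$ obey the same derivative bounds uniformly in $\vartheta$. They tend to $L^{i\gamma}$ as $\vartheta\to0$ and to $L^{2i\gamma/v}$ as $\vartheta\to\infty$. Their Fourier transforms converge away from the origin, and (25) gives (28).

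To prove (27), choose $\tilde g=1$ on a compact interval $\mathcal E\subset(m,\infty)$. By (13), the first term in the bracket of (14) is $e^{-i\Theta(p/\omega)}e^{-i\Lambda_\ell(\eta_+)}\phi$. We apply (21) to it and to its $\ell$-derivatives, using $\Lambda_\ell\prec1$ with $R=|\ell|+1/\omega$.

Up to a phase depending on $E$, this replaces the radial factor by $e^{-i\gamma I(E,\omega\ell_\perp)}$. The error has $\ell$-derivatives of order $j$ bounded by $C\omega^{1-\delta}|\ell|^{\delta-j}$. By (B1), its contribution to (22) has squared norm $O(\omega^{2-2\delta}\varrho^{-2-2\delta})$.

On a shell $\omega\vartheta_1\le\theta\le\omega\vartheta_2$, all errors together therefore have squared norm $O(\omega^{-4\delta})$. By (23), the main term has modulus $|\mathcal F(E,\tilde\theta/\omega)|/(2\pi\omega^2)$. After multiplying by $\omega^2$ and passing to the variable $\vartheta$, the squared error is $O(\omega^{2-4\delta})$. Finally, $\tilde\theta/\omega=\vartheta+O(\omega)$ and $|g_-|\to1$ uniformly on $\mathcal E$. This proves (27). ∎

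## 4 Calculation of the cross section

In the quantized field, placing a fermion in an empty incoming mode $c$ adds the projector on $W_-c$ to the one-particle density matrix. The mean occupation of an outgoing mode $f$ rises by exactly $|\langle f,Sc\rangle|^2$. Pairs created from the vacuum form an additive background, which we do not count.

Consider a beam with any normalized radial profile $g$. Let it contain one particle in each state $gf_j$, where the $f_j$ form an orthonormal basis of angular and helicity states in a cone $\mathcal C$. This sum replaces the usual integration over impact parameters. The number of particles reaching a cone $\mathcal C'$ separated from $\mathcal C$ is
$$\sum_j\|1_{\mathcal C'}S(gf_j)\|^2=\frac1{2\pi^2}\int dE\,|\mathcal Mg|^2\int_{\mathcal C}dn\int_{\mathcal C'}dn'\,\Sigma(E,\theta),\qquad \Sigma=4\pi^2|T|^2 .\tag{29}$$

In Minkowski space such a beam carries $p^2/2\pi^2$ particles per unit area and solid angle, and (29) holds with $\Sigma=p^2\,d\sigma/d\Omega$. This product has the same value in comoving and in physical units, so it requires no choice of an instant. For $E>m$ we accordingly define
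$$\frac{d\sigma}{d\Omega}=\frac{\Sigma(E,\theta)}{E^2-m^2}.\tag{30}$$
The denominator is the squared physical momentum of a geodesic of energy $E$ as it passes through the origin.

The incident wave enters (29) only through its energy distribution, so (30) is independent of it. By Theorem 1, the cross section into any detector away from the forward direction is finite for almost every $E$. No cutoff on the final momentum is needed.

Theorem 2 and the Cauchy–Schwarz inequality give the Minkowski limit:
$$\lim_{\omega\to0}\int_{\mathcal E}dE\int_{\theta>\varrho}\Big|\frac{d\sigma}{d\Omega}-\frac{d\sigma_{\rm Mott}}{d\Omega}\Big|\,d\Omega=0,\qquad \mathcal E\subset(m,\infty).\tag{31}$$
At fixed $\omega$, Theorem 3 gives instead
$$\frac1{|\mathcal E|}\int_{\mathcal E}dE\int_{\theta>\varrho}\Sigma\,d\Omega=\frac{\pi\gamma^2}{\varrho^2}+O(\varrho^{-1-\delta}).\tag{32}$$
This is the law $\Sigma\simeq\gamma^2/\theta^4$. The flat Rutherford law is $\Sigma\simeq4\gamma^2/(v^2\theta^4)$, so the limits $\omega\to0$ and $\theta\to0$ do not commute. Theorem 4 joins the two laws:
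$$\omega^4\,\Sigma(E,\omega\vartheta)\to|\mathcal F(E,\vartheta)|^2\quad\text{in }L^1_{\rm loc}.\tag{33}$$

These formulas explain the factor found in [1]. The part of the Born amplitude proportional to $\delta(p_f-p_i)$ has angular kernel
$$-\frac{i\gamma}{8\pi\sin^2(\theta/2)}\,\xi^\dagger_{\lambda_f}\xi_{\lambda_i},$$
whose modulus at small angles is $|\gamma|/(2\pi\theta^2)$. By (24), this is the forward amplitude to all orders. The ratio considered in [1] is $2\delta(p_f-p_i)/4\delta(E_f-E_i)=v/2$, which is precisely the ratio of the two limits in (28).

## 5 Conclusions

For $Ze^2<1$, Coulomb scattering on the de Sitter expanding universe has a cross section independent of the incident wave, and its Minkowski limit is the exact Mott cross section. Inside a forward cone of opening proportional to $\omega$, the amplitude is reduced by the factor $v/2$.

The function (12) shows the origin of this reduction. It is the Coulomb phase collected along a free geodesic. A geodesic with small impact parameter passes the charge completely, at speed $v$. One with impact parameter far beyond the horizon collects its phase while still ultrarelativistic, and comes to rest in comoving coordinates after half of the passage.

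The limits (31)–(33) are proved in the mean over energy and angle. Pointwise convergence and the first correction in $\omega$ at fixed angle remain open. The Coulomb field is external throughout, so radiative corrections are not included.

## Appendix A: The free modes

We prove (3) by adiabatic iteration [11]. A prime denotes $\partial/\partial\ln z$. Put $\mu=zk/Q^2$. Every derivative of $\mu$ is $O(\mu)$, every derivative of $Q$ is $O(Q)$, and $\int\mu\,d\ln z=\pi/2$. Also $Q$ increases with $z$, and $Q\ge m/\omega_0$.

Let $Y_0=\exp(\frac12\beta A\arctan\frac kz)$. The substitution $F=Y_0F_1$ gives
$$-iF_j'=(Q_jA+b_jB_j)F_j$$
for $j=1$, with $Q_1=Q$, $b_1=-\mu/2$ and $B_1=i\beta A$. The matrix $B_j$ is Hermitian, has square one, and anticommutes with $A$.

Set $F_j=Y_jF_{j+1}$, where $Y_j=\exp(\frac12a_jB_jA)$ and $a_j=\arctan(b_j/Q_j)$. This reproduces the equation with
$$Q_{j+1}=\sqrt{Q_j^2+b_j^2},\qquad b_{j+1}=a_j'/2,\qquad B_{j+1}=iB_jA .$$
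By induction, with all derivatives,
$$b_j=O(\mu Q^{1-j}),\qquad a_j=O(\mu Q^{-j}),\qquad Q_j-Q=O(\mu/Q).$$

After $N$ steps, put $d=-\int_{\ln z}^\infty(Q_N-Q)\,d\ln z=O(1/Q)$. Since $\Theta'=Q$, writing $F_N=Xe^{i(\Theta+d)A}$ gives
$$X'=iQ_N[A,X]+ib_NB_NX .$$
The commutator generates a unitary conjugation. The solution tending to $1$ at infinity therefore satisfies
$$\|X-1\|\le\int_{\ln z}^\infty|b_N|\,d\ln z=O(Q^{1-N}).$$
Differentiating the equation shows that the $j$-th derivative of $X-1$ is $O(Q^{j+1-N})$.

Since $\Theta-z\to0$ at infinity, this solution has the normalization required of $F$. Thus $G=Y_0Y_1\cdots Y_{N-1}Xe^{idA}$, and taking $N\ge j+2$ proves (3) with $j$ derivatives. All these matrices are combinations of $1,A,\beta,\beta A$ with coefficients independent of $n$. The same bounds therefore hold for angular derivatives.

## Appendix B: Oscillatory integrals

**Proof of (5).** Subtracting a constant and cutting off outside a connected neighbourhood of $\operatorname{supp}B$, we may assume that $\Psi$ has all derivatives $O(R)$ on $\mathbb R^3$. Choose $q\in C_c^\infty(\mathbb R^3\setminus\{0\})$ equal to $V$ on a fixed shell that contains the values of $\nabla\Psi/R$ on $\operatorname{supp}B$ well inside it.

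On the support of $V(\vec x)-R^{-1}q(\vec x/R)$ we have $|\vec x-\nabla\Psi|\ge c(|\vec x|+R)$. Four integrations by parts bound the position-space form of $e^{-i\Psi}B$ there by $C(|\vec x|+R)^{-4}\|B\|_{C^4}$. The difference of the potentials is $O(1/|\vec x|)$, so its contribution has norm $O(R^{-7/2}\|B\|_{C^4})$.

For the smooth part, write $q(\vec x/R)=\int\hat q(\xi)e^{i\xi\cdot\vec x/R}d^3\xi$. The exponential translates $\vec p$ by $\xi/R$. Taylor's formula gives
$$e^{i\Psi(\vec p)}\big(e^{-i\Psi}B\big)(\vec p-\xi/R)=e^{i\xi\cdot\nabla\Psi/R}\Big[B-\frac{\xi\cdot\nabla B}R-\frac{i\,\xi_j\xi_l\,\partial_j\partial_l\Psi}{2R^2}B\Big]+O\Big(\frac{(1+|\xi|)^4}{R^2}\|B\|_{C^2}\Big)$$
in $L^2$. Integration against the rapidly decreasing function $R^{-1}\hat q$ yields (5).

**A Fourier estimate.** Let $b(\ell)$, $\ell\in\mathbb R^2$, take values in a Hilbert space. Suppose that $\|\partial_\ell^jb\|\le M(1+|\ell|)^{\nu-j}$ for $j\le2$, with $|\nu|<1$. For $\varrho\le1$, its Fourier transform satisfies
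$$\int_{|u|>\varrho}\|\hat b(u)\|^2d^2u\le CM^2\varrho^{-2-2\nu}.\tag{B1}$$
To see this, split $b=b_<+b_>$ smoothly at $|\ell|\simeq1/\varrho$. By Plancherel's theorem, the first part contributes at most $C\int\|b_<\|^2d^2\ell$. The second contributes at most $C\varrho^{-4}\int\|\Delta b_>\|^2d^2\ell$. Both are $O(M^2\varrho^{-2-2\nu})$.

## References

[1] C. Crucean, *Coulomb scattering of the Dirac fermions on de Sitter expanding universe*, arXiv:0704.2311.

[2] I. I. Cotăescu, Phys. Rev. D **65** (2002) 084008.

[3] I. I. Cotăescu and C. Crucean, *Dirac-Coulomb scattering with plane wave energy eigenspinors on de Sitter expanding universe*, arXiv:0712.0566.

[4] I. I. Cotăescu and C. Crucean, Phys. Rev. D **87** (2013) 044016; C. Crucean, arXiv:1203.0151.

[5] S. Melville and G. L. Pimentel, *A de Sitter S-matrix for the masses*, arXiv:2309.07092.

[6] R. Ferrero and C. Ripken, *De Sitter scattering amplitudes in the Born approximation*, arXiv:2112.03766.

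[7] A. Lindsay and T. R. Taylor, *Gluon scattering in expanding de Sitter universe*, arXiv:2610.20707.

[8] J. Dollard and G. Velo, Nuovo Cimento A **45** (1966) 801.

[9] B. Thaller and V. Enss, Ann. Inst. H. Poincaré, Phys. Théor. **45** (1986) 147.

[10] D. Yafaev, Commun. Math. Phys. **191** (1998) 183; for the Dirac amplitude see also I. Naumkin and R. Weder, arXiv:1312.0623.

[11] M. V. Berry, Proc. R. Soc. Lond. A **414** (1987) 31.

[12] J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, J. Math. Phys. **43** (2002) 3415.

[13] B. Thaller, *The Dirac Equation* (Springer, 1992).

[14] V. B. Berestetskii, E. M. Lifshitz and L. P. Pitaevskii, *Quantum Electrodynamics* (Pergamon, 1982), §§36–37.

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), §7.7.
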